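# Nonlinear Stability of Planar Dark-Bright Solitons in Three-Dimensional Bose-Einstein Condensates at Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar dark-bright soliton of a two-component condensate in a spherical harmonic trap. Earlier computations found it to be spectrally stable in a window of low chemical potentials and unstable near the linear limit. We prove that it is nonlinearly (orbitally) stable against all small three-dimensional perturbations whenever the ratio $N_1/N_2$ of dark to bright atoms is below a universal constant. The total atom number is unrestricted, so the result extends into the Thomas-Fermi limit. We also find the exact threshold near the linear limit. There the soliton is nonlinearly stable for $N_1<N_2$, while for $N_1>N_2$ it has an oscillatory instability whose growth rate we obtain in closed form. The stability results carry over to the oscillating soliton pairs generated by SO(2) rotations.

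## I. INTRODUCTION

Dark-bright solitons are among the basic excitations of repulsive two-component Bose-Einstein condensates. They were predicted for trapped gases in [1] and observed in elongated clouds in [2]. In more than one dimension, the nodal surface of a dark soliton tends to bend and break into vortices. Filling it with a second component can weaken or remove this instability, as was found for immiscible stripes in [3].

The three-dimensional problem in a spherical trap was taken up by Wang and Kevrekidis [4]. They followed the planar dark-bright (PDB) soliton, and a spherical counterpart, along a line in the plane of chemical potentials. Their Bogolyubov-de Gennes (BdG) computations show that the PDB on that line is unstable near the linear limit and stable for $3.6<\mu_1<4.2$, after which it decays into vortex structures. Later work has computed the PDB spectrum with finite elements [5] and discovered further spectrally stable two-component patterns [6]. These results are numerical and cover bounded parameter ranges. Analytical studies such as [7,8] concern one dimension. To our knowledge, nonlinear stability has not been proved for the three-dimensional PDB at any parameter value.

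Is its stability confined to low densities, and does it survive beyond the linearization? We show that a sufficiently small dark fraction guarantees nonlinear stability at every density, and that the admissible fraction stays bounded away from zero as the density grows. Near the linear limit, the dividing line is exactly that of equal populations.

The PDB is a saddle point of the energy at fixed atom numbers. In the regimes above it has three directions of descent, and each is blocked by a conservation law: one by the overlap of the two components, and two by the angular momentum. We work within the energy-momentum method [9,10]. Orthogonality constraints also underlie the focusing problem studied in [11]. Our main tasks are to establish the sign of the constrained energy and to control it uniformly in the density.

Section II introduces the model and reduces stability to three inequalities for a scalar Schrödinger operator. Section III states and proves the main theorem, and Sec. IV discusses what remains open. Two supporting estimates are proved in the appendices.

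## II. MODEL AND THEORETICAL SETUP

### A. The Gross-Pitaevskii equation

As in [4], we study

$$
i\partial_t\psi_j=\big(h+|\psi_1|^2+|\psi_2|^2\big)\psi_j,\qquad h=-\tfrac12\nabla^2+V,\qquad V=\tfrac12r^2, \tag{1}
$$

for $j=1,2$ on $\mathbb R^3$. Write $\psi=(\psi_1,\psi_2)$, and let $\Sigma$ be the energy space, with $\|\psi\|_\Sigma^2=\sum_j\langle\psi_j,h\psi_j\rangle$. The defocusing cubic problem is globally well posed in $\Sigma$ (see [12]; the scalar proof applies to the system). It conserves

$$
E=\|\psi\|_\Sigma^2+\tfrac12\int|\psi|^4,\qquad G_{jk}=\int\psi_j^*\psi_k,\qquad \mathbf L=\sum_j\operatorname{Im}\int\psi_j^*\,(\mathbf r\times\nabla)\psi_j .
$$

The overlap $G_{12}$ is conserved because both components evolve under the same self-adjoint operator.

The PDB with atom numbers $N_1,N_2>0$ is the solution $(e^{-i\mu_1t}u,\,e^{-i\mu_2t}v)$ of

$$
Hu=\mu_1u,\qquad Hv=\mu_2v,\qquad H=h+\rho,\qquad \rho=u^2+v^2, \tag{2}
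$$

in which $u$ is odd in $z$ and positive for $z>0$, $v$ is even in $z$ and positive, $\int u^2=N_1$ and $\int v^2=N_2$. We put $\psi^0=(u,v)$.

This state exists and is unique for all $N_1,N_2>0$. For existence, minimize $E$ at fixed atom numbers over pairs with these parities. The embeddings of $\Sigma$ in $L^2$ and $L^4$ are compact, so a minimizer exists. Replacing it by $(\operatorname{sgn}z\,|\psi_1|,|\psi_2|)$ and using the strong maximum principle gives the required signs.

For any solution with these signs, $\mu_2$ is the lowest eigenvalue of $H$ and $\mu_1$ is its lowest eigenvalue on functions odd in $z$. Both are simple in their parity classes, and

$$
\delta:=\mu_1-\mu_2>0 .
$$

The action $S=E-\mu_1G_{11}-\mu_2G_{22}$ satisfies the exact identity

$$
S(\psi)-S(\psi^0)=\sum_j\langle\psi_j,(H-\mu_j)\psi_j\rangle+\tfrac12\int\big(|\psi|^2-\rho\big)^2 . \tag{3}
$$

Hence any such solution is the only minimizer, up to two phases. This proves uniqueness, and with it axial symmetry.

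Uniqueness and compactness also show that $\psi^0$ depends continuously on $(N_1,N_2)\in[0,\infty)^2$ in $\Sigma$, and then uniformly in space by elliptic regularity. Comparison with $r^{\pm K}e^{-r^2/2}$ bounds $|u|$ and $v$ from above, and $v$ from below, by $e^{-r^2/2}$ times powers of $1+r$. These bounds are locally uniform for $N_1\ge0$, $N_2>0$. Analogous upper bounds hold for derivatives and for other eigenfunctions of $H$, which justifies all integrations by parts below.

Let $\mathcal O$ be the orbit of $\psi^0$ under the two phase rotations and the spatial rotations. We call the PDB *orbitally stable* if there is a constant $C$ such that every solution starting sufficiently close to $\mathcal O$ obeys

$$
\sup_{t\in\mathbb R}\operatorname{dist}_\Sigma(\psi(t),\mathcal O)\le C\operatorname{dist}_\Sigma(\psi(0),\mathcal O). \tag{4}
$$

The perturbation need not have any symmetry. It may change the atom numbers, the overlap and the angular momentum.

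### B. An energy criterion

Let $\varphi$ be the azimuthal angle. Denote by $\varepsilon_{m,1}<\varepsilon_{m,2}\le\dots$ the eigenvalues of $H$ on functions that are even in $z$ and proportional to $\cos m\varphi$. Thus $\varepsilon_{0,1}=\mu_2$.

**Proposition.** *The PDB is orbitally stable if $N_1<N_2$ and*

$$
\varepsilon_{0,2}>\mu_1,\qquad \varepsilon_{2,1}>\mu_1,\qquad \varepsilon_{1,1}+\varepsilon_{1,2}>2\mu_1 . \tag{5}
$$

*Proof.* Write $\psi=\psi^0+\xi$ and $\xi=a+ib$, with $a,b$ real. The quadratic part of (3) is $Q(\xi)=Q_+(a)+Q_-(b)$, where

$$
Q_-(b)=\sum_j\langle b_j,(H-\mu_j)b_j\rangle,\qquad Q_+(a)=Q_-(a)+2\int(ua_1+va_2)^2 .
$$

Let $\zeta_x=(y\partial_z-z\partial_y)\psi^0$ and $\zeta_y=(z\partial_x-x\partial_z)\psi^0$. The tangent space $T$ to $\mathcal O$ at $\psi^0$ is spanned by $(iu,0)$, $(0,iv)$, $\zeta_x$ and $\zeta_y$.

Both $G_{12}$ and $\mathbf L$ vanish on $\mathcal O$. Let $\ell(\xi)$ be their linear part at $\psi^0$. The equation $\ell(\xi)=0$ reads

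$$
\langle a_1,v\rangle=-\langle a_2,u\rangle,\qquad \langle b_1,v\rangle=\langle b_2,u\rangle,\qquad \langle b,\zeta_x\rangle=\langle b,\zeta_y\rangle=0 . \tag{6}
$$

We claim that $Q\ge0$ under (6), with equality only on $T$. The forms $Q_\pm$ split according to azimuthal dependence and to the $z$-parities of the two components. Each condition in (6) involves a single sector, so we may treat the sectors separately.

*Parities (odd, even), all $m$.* Here $Q_-\ge0$, with kernel spanned by $(u,0)$ and $(0,v)$. The form $Q_+$ is positive definite, because $u^2$ and $v^2$ are linearly independent.

The remaining sectors have parities (even, odd). In all of them $H-\mu_2\ge\delta$ on the second component.

*$m\ge2$.* Since $\varepsilon_{m,1}\ge\varepsilon_{2,1}>\mu_1$, both forms are positive definite.

*$m=0$.* Write $a$, or $b$, as $(sv+f_1,\ s'u+f_2)$ with $f_1\perp v$ and $f_2\perp u$. Condition (6) gives $|s|N_2=|s'|N_1$, so that

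$$
Q_-=\delta s^2N_2\Big(\frac{N_2}{N_1}-1\Big)+\langle f_1,(H-\mu_1)f_1\rangle+\langle f_2,(H-\mu_2)f_2\rangle .
$$

This is positive definite, since $N_2>N_1$ and $\varepsilon_{0,2}>\mu_1$. So is $Q_+\ge Q_-$.

*$m=1$.* It suffices to treat the $\cos\varphi$ sector, which contains $\zeta=\zeta_y$. By rotation invariance, $\zeta$ lies in the kernel of the operator associated with $Q_+$. Therefore

$$
Q_-(\zeta)=-\tfrac12\int\big[(z\partial_x-x\partial_z)\rho\big]^2<0 . \tag{7}
$$

The inequality is strict because $\rho$ is not radial. If it were, the ground state $v$ would be radial. Then $u^2=\rho-v^2$ would be radial and zero on $z=0$, hence identically zero.

It follows that the lowest eigenvalue of $Q_-$ in this sector is $-\alpha=\varepsilon_{1,1}-\mu_1<0$. Every other eigenvalue is at least $\alpha$. For the first component this is the last inequality in (5). For the second it follows from $\varepsilon_{1,1}>\mu_2$, which gives $\alpha<\delta$.

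Since $Q_+\ge Q_-$, the second eigenvalue of $Q_+$ is positive. Zero is an eigenvalue, so it is the lowest one and is simple. Thus $Q_+\ge0$, with kernel $\mathbb R\zeta$.

Now let $e$ be the normalized negative eigenvector of $Q_-$. Write $\zeta=\zeta_0e+\zeta'$ and $b=b_0e+b'$, with $\zeta',b'\perp e$. By (7),

$$
\alpha\zeta_0^2>Q_-(\zeta')\ge\alpha\|\zeta'\|^2 .
$$

The condition $b\perp\zeta$ gives $|b_0|\le\|b'\|\,\|\zeta'\|/|\zeta_0|$. Hence $Q_-(b)\ge\alpha(\|b'\|^2-b_0^2)>0$ unless $b=0$. This proves the claim.

Next, for some $K,c>0$,

$$
Q(\xi)+K|\ell(\xi)|^2\ge c\|\xi\|_\Sigma^2\qquad\text{for all }\xi\perp_\Sigma T . \tag{8}
$$

Otherwise there are unit vectors $\xi_n\perp_\Sigma T$ with $Q(\xi_n)+n|\ell(\xi_n)|^2\le1/n$. The form $Q-\|\cdot\|_\Sigma^2$ is weakly continuous. A weak limit $\xi$ is therefore nonzero and satisfies $\xi\perp_\Sigma T$, $\ell(\xi)=0$ and $Q(\xi)\le0$, contradicting the claim.

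Finally, consider

$$
\Lambda=S-S(\psi^0)+K\big(|G_{12}|^2+|\mathbf L|^2\big).
$$

This functional is conserved and invariant under the symmetries defining $\mathcal O$. Its expansion at $\psi^0$ is the left side of (8) plus $O(\|\xi\|_\Sigma^3)$. Given $\psi$ near the compact orbit $\mathcal O$, apply a symmetry that moves its nearest point to $\psi^0$. Then $\xi\perp_\Sigma T$, so $\Lambda(\psi)$ is bounded above and below by positive multiples of $\operatorname{dist}_\Sigma(\psi,\mathcal O)^2$. Conservation of $\Lambda$ and continuity in time give (4). ∎

## III. ANALYTICAL RESULTS

**Theorem.**

1. *There is a universal constant $c_*>0$ such that the PDB is orbitally stable for all $N_2>0$ and all $0<N_1\le c_*N_2$.*
2. *The PDB is orbitally stable if $N_1<N_2$ and $\mu_1\le7/2$. In particular, it is orbitally stable if $N_1<N_2$ and $N_1+N_2\le18$.*
3. *Fix $N_1/N_2>1$. For all sufficiently small $N_1+N_2$, the PDB is linearly unstable. As $N_1+N_2\to0$, it has a BdG eigenvalue $\lambda$ with $|\operatorname{Im}\lambda|\to1$ and*

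$$
\operatorname{Re}\lambda=\frac{\sqrt{(N_1-N_2)(7N_1+9N_2)}}{16\,(2\pi)^{3/2}}\,\big(1+o(1)\big). \tag{9}
$$

For any constant unitary $2\times2$ matrix $U$, the map $\psi\mapsto U\psi$ is an isometry of $\Sigma$ that commutes with the flow. Hence, in cases 1 and 2, estimate (4) also holds with $U\mathcal O$ in place of $\mathcal O$. This gives nonlinear stability of the oscillating PDB-PDB pairs obtained from these solitons by the SO(2) rotation used in [4].

### A. Stability at arbitrary density

For $\mu>3/2$, let $\Phi=\Phi_\mu$ be the one-component ground state, that is, the unique positive solution in $\Sigma$ of

$$
(h+\Phi^2)\Phi=\mu\Phi .
$$

It is radial and nonincreasing [13]. We need two facts, proved in Appendices A and B.

**Lemma 1.** *The spectrum of $h+\Phi^2-\mu$ consists of the simple eigenvalue $0$, a triplet $\gamma>0$ of angular momentum one, and eigenvalues not smaller than $\gamma+1/(2\mu+1)$.*

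**Lemma 2.** *There are constants $N_*,c_0,C>0$ with the following property. If $N_2\ge N_*$ and $f=N_1/N_2\le c_0$, then, with $\mu=\mu_2$,*

$$
(1-Cf)\,\Phi\le v\le\Phi\quad\text{on }\mathbb R^3,\qquad \gamma\le C/\mu . \tag{10}
$$

At high density the margins in (5) are only of order $1/\mu$, whereas $\rho$ is of order $\mu$. We therefore compare ground states instead of potentials, using

$$
\langle vF,(H-\mu_2)vF\rangle=\tfrac12\int v^2|\nabla F|^2 \tag{11}
$$

and the same identity for $\Phi$ and $h+\Phi^2-\mu$.

*Proof of part 1.* First let $N_2\ge N_*$, take $f$ small, and put $\theta=(1-Cf)^2$. By (10), (11) and the min-max principle, every eigenvalue of $H-\mu_2$ in a given symmetry sector lies between $\theta$ and $\theta^{-1}$ times the corresponding eigenvalue of $h+\Phi^2-\mu$.

The bound $\gamma\le C/\mu$ gives $\gamma+1/(2\mu+1)\ge(1+c)\gamma$ for a universal $c>0$. The triplet consists of one state with $m=0$, odd in $z$, and two states with $m=1$, even in $z$. Consequently

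$$
\mu_1-\mu_2\le\gamma/\theta,\qquad \varepsilon_{1,1}-\mu_2\ge\theta\gamma,
$$

$$
\min(\varepsilon_{0,2},\varepsilon_{2,1},\varepsilon_{1,2})-\mu_2\ge\theta(1+c)\gamma .
$$

All of (5) follows once $\theta^2(1+c/2)>1$. This holds for $f$ below a universal constant.

Now suppose that (5) fails along a sequence with $N_2\le N_*$ and $f\to0$. Along a subsequence $N_2$ converges. Then $\rho$ converges in $L^2$ either to zero or to some $\Phi_\mu^2$, and the eigenvalues of $H$ converge in each sector. The strict inequalities (5) hold for the limiting operator, by the oscillator spectrum in the first case and by Lemma 1 in the second. They therefore hold far along the subsequence, a contradiction.

Thus (5) holds whenever $f\le c_*$, for a suitable $c_*\in(0,1)$, and the Proposition applies. ∎

Appendix B also shows that $\mu_2\to\infty$ as $N_2\to\infty$. Part 1 therefore provides stable solitons with arbitrarily large chemical potentials and a fixed positive fraction of atoms in the dark component.

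### B. An explicit stability region

*Proof of part 2.* Since $\rho>0$, each eigenvalue of $H$ strictly exceeds the corresponding oscillator level. Hence

$$
\varepsilon_{0,2}>\tfrac72,\qquad\varepsilon_{2,1}>\tfrac72,\qquad\varepsilon_{1,1}+\varepsilon_{1,2}>\tfrac52+\tfrac92 ,
$$

and (5) holds if $\mu_1\le7/2$.

Let $e_0=|000\rangle$ and $e_1=|001\rangle$ be normalized oscillator states. Then $\int e_0^4=I:=(2\pi)^{-3/2}$ and $\int e_1^4=3I/4$. The pair $(\sqrt{N_1}e_1,\sqrt{N_2}e_0)$ minimizes the quadratic part of $E$ for the given parities and atom numbers, while $\psi^0$ minimizes $E$ itself. Therefore

$$
\|\rho\|_{L^2}\le\|N_1e_1^2+N_2e_0^2\|_{L^2}\le(N_1+N_2)\sqrt I . \tag{12}
$$

Using $e_1$ as a trial function gives

$$
\mu_1\le\tfrac52+\int\rho\,e_1^2\le\tfrac52+\tfrac{\sqrt3}2\,I\,(N_1+N_2),
$$

which is below $7/2$ for $N_1+N_2\le18$. ∎

### C. The threshold near the linear limit

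*Proof of part 3.* We use the degenerate perturbation scheme of [4], keeping the population ratio as a parameter. Perturbing $\psi_j^0$ by $X_je^{-i\omega t}+Y_j^*e^{i\omega^*t}$, with $\lambda=-i\omega$, gives

$$
\omega X_j=(H-\mu_j)X_j+\psi_j^0\sigma,\qquad -\omega Y_j=(H-\mu_j)Y_j+\psi_j^0\sigma, \tag{13}
$$

where $\sigma=\sum_k\psi_k^0(X_k+Y_k)$.

Put $n_j=IN_j$ and $n=n_1+n_2$. By (12), $\|\rho\|_{L^2}=O(n)$. Perturbation theory in each parity class shows that $u/\sqrt{N_1}\to e_1$ and $v/\sqrt{N_2}\to e_0$ in the domain of $h$, and hence uniformly. It also gives

$$
\mu_1=\tfrac52+\tfrac34n_1+\tfrac12n_2+o(n),\qquad \mu_2=\tfrac32+\tfrac12n_1+n_2+o(n).
$$

The operator in (13) is thus a self-adjoint operator with compact resolvent, plus $n$ times a bounded operator that converges in norm as $n\to0$. For such a family, the eigenvalues near an unperturbed level are given, up to $o(n)$, by the compression of the perturbation to the unperturbed eigenspace [14].

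Restrict to axisymmetric perturbations with $X_1,Y_1$ even and $X_2,Y_2$ odd in $z$. The unperturbed level $\omega=1$ then has multiplicity four. A basis, with one nonzero entry in each vector, is

$$
X_1=|002\rangle,\qquad X_1=(x^2+y^2-1)e_0,\qquad Y_1=e_0,\qquad X_2=e_1 .
$$

Let $(ijkl)$ be the integral of a product of four one-dimensional oscillator states, divided by $(0000)$. The values needed are

$$
(0011)=\tfrac12,\quad(1111)=\tfrac34,\quad(0022)=\tfrac38,\quad(1122)=\tfrac7{16},
$$

$$
(0002)=-\tfrac1{2\sqrt2},\qquad(0112)=\tfrac1{4\sqrt2}.
$$

One factor $x^2+y^2-1$ multiplies an overlap by $-1/2$, and two such factors multiply it by $1/2$. The compression is $JM$, where $J=\operatorname{diag}(1,1,-1,1)$ and, with $g=\sqrt{n_1n_2}$,

$$
M=\frac18\begin{pmatrix}
n_1-n_2&\sqrt2(n_2-n_1)&\sqrt2\,n_1&\sqrt2\,g\\
\sqrt2(n_2-n_1)&-2n_1&-2n_1&-2g\\
\sqrt2\,n_1&-2n_1&2n_1+4n_2&4g\\
\sqrt2\,g&-2g&4g&2n_1
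\end{pmatrix}.
$$

Two eigenvectors of $JM$ come from symmetries, as direct multiplication confirms. The center-of-mass mode $(\sqrt{2n_1},0,-\sqrt{n_1},\sqrt{n_2})$ has eigenvalue $0$. The component rotation $(0,0,\sqrt{n_2},-\sqrt{n_1})$ has eigenvalue $(n_1-2n_2)/4$. The other two eigenvalues are determined by

$$
\operatorname{tr}JM=-\frac{n_1+5n_2}{8},\qquad \operatorname{tr}(JM)^2=\frac{5n_1^2-14n_1n_2+21n_2^2}{64}.
$$

We obtain

$$
\omega_\pm=1-\frac{3n_1+n_2}{16}\pm\frac1{16}\sqrt{(n_2-n_1)(7n_1+9n_2)}+o(n).
$$

For $n_1>n_2$ the square root is imaginary, which gives (9). ∎

The line studied in [4] joins $(\mu_1,\mu_2)=(5/2,3/2)$ to $(12,10)$. By the expansions of $\mu_j$ above, $N_2/N_1\to13/42$ along it at the linear limit. The instability found there is accounted for by part 3, and part 2 shows that it is absent when the bright atoms are in the majority.

## IV. CONCLUSIONS AND FUTURE CHALLENGES

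We have proved that the PDB is nonlinearly stable, for all times, in a region that extends from the linear limit to arbitrarily large chemical potentials. Near the linear limit, we have decided its stability for every population ratio other than one.

Several questions remain. We have not computed $c_*$, and its optimal value is unknown. The numerical window of [4] lies on a branch that starts with $N_1>N_2$. For such populations the $m=0$ form above is indefinite, so nonlinear stability would require another method. The spherical shell soliton is not treated here. Finally, conservation of $G_{12}$ relies on equal interaction strengths, and it would be useful to know how long stability persists when they differ slightly.

## APPENDIX A: THE ONE-COMPONENT SPECTRAL GAP

We prove Lemma 1. Log-concavity of $\Phi$ is known [13], but we need a quantitative form of it.

Put $P=-\Phi'/\Phi$ and $w=P/r\ge0$. The equation for $\Phi$ becomes

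$$
P'+2P/r-P^2=2(\mu-V-\Phi^2). \tag{A1}
$$

Differentiating it gives

$$
Z'=2r^4\Phi^2W,\qquad\text{where}\quad Z=r^4\Phi^2w',\quad W=w^2+2\Phi^2w-1 .
$$

We claim that $Z\ge0$. Otherwise, let $(r_0,r_1)$ be a maximal interval on which $Z<0$. Since $Z(r_0)=0$, there is a point $s$ in this interval with $W(s)<0$. Both $w$ and $\Phi$ are nonnegative and nonincreasing on the interval, so $W$ is nonincreasing there. Hence $Z$ decreases beyond $s$, and $r_1=\infty$. Then $w'\le Z(s)/(r^4\Phi^2)\to-\infty$, contradicting $w\ge0$.

Thus $w'\ge0$, and $Z(0)=0$ forces $W(0)\ge0$. At the maximum of $\Phi$, its equation gives $\Phi(0)^2\le\mu$. It follows that

$$
w(0)\ge w_0:=\frac1{2\mu+1}.
$$

The Hessian of $-\log\Phi$ has eigenvalues $w$ and $w+rw'$, so it is at least $w_0$ everywhere. In particular, $P$ is nondecreasing and $P'\ge0$.

The rest is a Bochner argument of the kind used in [15]. The operator $h+\Phi^2-\mu$ is unitarily equivalent to

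$$
\mathcal A=-\tfrac12\nabla^2-\nabla\log\Phi\cdot\nabla\qquad\text{on }L^2(\Phi^2d^3r).
$$

Let $\gamma$ be its first positive eigenvalue. Let $F$ be a finite combination of eigenfunctions with $\int\Phi^2\nabla F=0$. Commuting $\nabla$ with $\mathcal A$, and applying the spectral gap to each $\partial_jF$, gives

$$
\|\mathcal AF\|^2\ge\tfrac12\sum_j\langle\partial_jF,(\mathcal A+w_0)\partial_jF\rangle\ge(\gamma+w_0)\langle F,\mathcal AF\rangle .
$$

The map $F\mapsto\int\Phi^2\nabla F\in\mathbb R^3$ is therefore injective on the span of the eigenfunctions with eigenvalues in $(0,\gamma+w_0)$. This span is nonzero, and the map commutes with rotations. So the span is a single triplet of angular momentum one, with eigenvalue $\gamma$. ∎

## APPENDIX B: UNIFORM COMPARISON OF THE GROUND STATES

We prove Lemma 2. Set $\mu=\mu_2$, $R=\sqrt{2\mu}$ and $\Phi=\Phi_\mu$. Constants $c,C$ are independent of the atom numbers.

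We use the standard comparison principle for $(h+U+F^2-\mu)F=0$, with bounded $U\ge0$: a nonnegative subsolution in $\Sigma$ lies below the positive solution. It follows by cross-multiplying the two relations and integrating over the set where the ordering fails.

Since $(h+v^2-\mu)v=-u^2v\le0$, we have $v\le\Phi$ and $N_2\le\int\Phi_\mu^2$. The same principle shows that $\Phi_\mu$ increases with $\mu$. Hence $R\to\infty$ as $N_2\to\infty$, uniformly in $N_1$. We choose $N_*$ so that $R$ is as large as is needed below.

### 1. The profile of $\Phi$

Take a point with $d=R-r\ge1/2$. On the ball of radius $d/2$ about it, $\mu-V\ge Rd/4$. The first Dirichlet eigenfunction of this ball, scaled to have squared maximum $Rd/4-2\pi^2/d^2$, is a subsolution. Hence $\Phi^2\ge Rd/5$ at that point.

For $d\ge1$, monotonicity of $P$ gives

$$
P(r)\le2\log\frac{\Phi(r)}{\Phi(r+1/2)}\le2\log R .
$$

By (A1), $\Phi^2\le\mu-V+P^2/2$. Therefore

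$$
\tfrac15R(R-r)\le\Phi^2\le2R(R-r)\qquad(r\le R-1). \tag{B1}
$$

In particular $\Phi^2(R-20)\ge2\Phi^2(R-1)$, so $P\ge c>0$ for $r\ge R-1$. It follows that $\int\Phi^2\le CR^5$, while (B1) gives $\int z^2\Phi^2\ge cR^7$. The trial function $F=z$ now yields $\gamma\le C/R^2$. By (11), it also yields

$$
\delta\le C/R^2\qquad\text{whenever } v\ge\Phi/2 . \tag{B2}
$$

By Harnack's inequality, $\Phi$ varies by a bounded factor on the ball of radius $1/(R+r)$ about any point. A chain of such balls gives $\Phi(R+1)\ge e^{-CR}$. Fix a constant $C_1$ such that $\tau=e^{-C_1R}$ satisfies

$$
\mu\tau\le\Phi(R+1). \tag{B3}
$$

Since $\Phi^2\le\mu$, we then have $\tau\Phi\le1$ everywhere.

### 2. Two weighted inequalities

Define

$$
\|F\|_p^p=R^{-5}\int|F|^p\Phi^2,\qquad D(F)=R^{-3}\int|\nabla F|^2\Phi^2 .
$$

The subscripts "in" and "out" restrict a norm to $r<R-1$ and $r>R-1$. For $F\in H^1_{\rm loc}$ growing at most polynomially together with its gradient, we claim that

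$$
\|F\|_{4,\rm in}^2+R\,\|F\|_{2,\rm out}^2\le C\big(D(F)+\|F\|_{2,\rm in}^2\big). \tag{B4}
$$

To bound the first term, put $\mathbf y=\mathbf r/R$. By (B1), the weight on the ball $|\mathbf y|<1-1/R$ is comparable to $\beta=1-|\mathbf y|$. For $g\ge0$, the field $\beta g\,\mathbf y$ has nonnegative outward flux, so the divergence theorem on this ball gives

$$
\int g\le\int\beta\,(4g+|\nabla g|).
$$

The Sobolev inequality applied to $\beta g$ then gives $\|\beta g\|_{L^{3/2}}\le C\int\beta(g+|\nabla g|)$. Hölder's inequality gives $\int\beta g^{4/3}\le\|\beta g\|_{L^{3/2}}\|g\|_{L^1}^{1/3}$. Hence

$$
\Big(\int\beta g^{4/3}\Big)^{3/4}\le C\int\beta\,(g+|\nabla g|).
$$

Taking $g=|F|^3$ and using the Cauchy-Schwarz inequality proves the required bound.

For the second term, let $\chi(r)$ rise smoothly from $0$ at $R-2$ to $1$ at $R-1$. Integrating the divergence of $\Phi^2\chi^2F^2\,\mathbf r/r$ gives

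$$
\int\Phi^2\chi^2F^2\Big(P-\frac1r\Big)=\int\Phi^2\big(\chi^2F\,\partial_rF+\chi\chi'F^2\big).
$$

Since $P\ge0$ everywhere and $P\ge c$ for $r\ge R-1$,

$$
\|F\|_{2,\rm out}^2\le CR^{-2}D(F)+CR^{-5}\int_{R-2<r<R-1}F^2\Phi^2 .
$$

By (B1), this shell has measure at most $CR^{-2}$ for $R^{-5}\Phi^2d^3r$. The last term is thus at most $CR^{-1}\|F\|_{4,\rm in}^2$, which completes the proof of (B4).

### 3. A small dark component forces $v$ to be close to $\Phi$

Define

$$
\kappa=\sup_{\mathbb R^3}\frac{u^2}{\Phi^2+\tau\Phi},
$$

which is finite by the decay bounds of Sec. II A. We claim that

$$
\kappa\le\tfrac1{10}\quad\Longrightarrow\quad v\ge(1-5\kappa)\Phi . \tag{B5}
$$

Put $v_-=(1-5\kappa)\Phi+\kappa\tau\Phi^2$. Then $\Phi/2\le v_-\le(1-4\kappa)\Phi$, and so $v_-^2-\Phi^2\le-4\kappa\Phi^2$. The equation for $\Phi$ gives

$$
(h+\Phi^2-\mu)\Phi^2=-(V+\Phi^2-\mu)\Phi^2-|\nabla\Phi|^2 .
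$$

Consequently

$$
(h+u^2+v_-^2-\mu)v_-\le-\kappa\tau(V-\mu)\Phi^2+\kappa(\tau\Phi-3\Phi^2)v_- .
$$

For $r\ge R+1$ the right side is nonpositive, because $V-\mu\ge1$ and $v_-\le\Phi$. For $r\le R+1$, (B3) gives $\mu\tau\le\Phi$, so the right side is at most $\kappa\Phi^3-2\kappa\Phi^2v_-\le0$. The comparison principle with $U=u^2$ gives $v\ge v_-$, proving (B5).

### 4. Closeness of $v$ to $\Phi$ forces a small dark component

We claim that

$$
v\ge\Phi/2\quad\Longrightarrow\quad\kappa\le C_2f . \tag{B6}
$$

The ratio $q=u/v$ grows at most polynomially and satisfies

$$
\nabla\cdot(v^2\nabla q)=-2\delta v^2q,\qquad \|q\|_2^2\le4R^{-5}N_1\le Cf .
$$

We apply Moser's iteration [16], stopping at an exponent of order $R$. For $p\ge2$, multiply the equation by $|q|^{p-2}q$ and set $F=|q|^{p/2}$. This gives $\int v^2|\nabla F|^2\le p\delta\int v^2F^2$. By (B2), $D(F)\le Cp\|F\|_2^2$.

If $p\le c_1R$, with $c_1$ a small constant, (B4) lets us absorb the exterior part of $\|F\|_2^2$. We obtain $D(F)\le Cp\|F\|_{2,\rm in}^2$, and another use of (B4) gives

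$$
\|q\|_{2p,\rm in}\le(Cp)^{1/p}\|q\|_{p,\rm in},\qquad \|q\|_p\le C^{1/p}\|q\|_{p,\rm in}.
$$

Iterate over $p=2,4,8,\dots$. The product of the factors $(Cp)^{1/p}$ converges, so

$$
\|q\|_p\le C\sqrt f\qquad\text{for some } p\in(c_1R/2,\ c_1R].
$$

Fix this $p$. We have $-\nabla^2|u|\le CR^2|u|$ and $|u|\le|q|\Phi$. Apply the local mean-value inequality on a ball of radius $1/(R+r)$, on which $\Phi$ varies by a bounded factor. With Hölder's inequality, it gives

$$
u^2\le Cf\,\Phi^2\left[\frac{(R+r)^3R^5}{\Phi^2}\right]^{2/p}.
$$

Since $\Phi$ is nonincreasing, $\Phi^2\le\mu$ and $\int\Phi^2\le CR^5$, we have $(R+r)^3\Phi^2\le CR^5$. Also $R^{1/p}$ is bounded. Hence

$$
u^2\le Cf\,\Phi^{2-8/p}.
$$

Finally, $\tau^{-8/p}\le e^{16C_1/c_1}$. So $\Phi^{2-8/p}\le C\Phi^2$ where $\Phi\ge\tau$, and $\Phi^{2-8/p}\le C\tau\Phi$ where $\Phi<\tau$. This proves (B6).

### 5. Continuation

Choose $c_0$ with $C_2c_0<1/10$. Follow the PDB with atom numbers $(tN_1,N_2)$ for $0\le t\le1$, letting $\mu$, $\Phi$ and $\tau$ vary with $t$.

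The corresponding $\kappa(t)$ is continuous. Indeed, the profiles vary continuously on compact sets, and the decay bounds make $u^2/\Phi$ tend to zero at infinity uniformly in $t$. Also $\kappa(0)=0$.

By (B5) and (B6), $\kappa(t)\le1/10$ implies $\kappa(t)\le C_2f<1/10$. So $\kappa(t)$ never reaches $1/10$. At $t=1$, (B5) gives $v\ge(1-5C_2f)\Phi$, which completes the proof of Lemma 2. ∎
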